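\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\idist}[1]{\langle#1\rangle}

\title[The sharp order of divergence]{Badly approximable grids and the sharp order of divergence}
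\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a real $m\times n$ matrix and let $\Bad_A\subset\T^m$ be its set of badly approximable targets. Moshchevitin, Rao and Shapira proved that $\Bad_A$ is null for every non-trivial algebraic measure if $\gcd(m,n)=1$ and $A$ is $k$-divergent with $k\ge m+n-1$. We find the optimal form of this theorem for all $m$ and $n$.

On the one hand, we show that $\Bad_A$ is null for all algebraic measures of codimension $c$ as soon as $k>c$ and $c<m/\gcd(m,n)$. The proof follows the expanding dimension of a subtorus along an accumulation sequence.

On the other hand, for every other value of $(m,n,k,c)$ we construct a $k$-divergent matrix for which $\Bad_A$ has full measure on a coset of codimension $c$. We also find the exact threshold for $C^1$ submanifolds, and we show that the zero-one law fails for algebraic measures.
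\end{abstract}

\maketitle

\section{Introduction}

\subsection{The starting point of this work}
While repairing a gap in \cite{Sh}, Moshchevitin, Rao and Shapira \cite{MRS} found a dynamical condition on a matrix which makes its set of badly approximable targets null for every non-trivial algebraic measure. Their theorem has two hypotheses: the dimensions of the matrix are coprime, and the associated lattice has a long accumulation sequence. They asked to what extent each hypothesis is needed. This paper gives the exact answer, in all dimensions and for measures of each codimension. We begin by recalling the setting.

\subsection{Inhomogeneous Diophantine approximation}
Fix integers $m,n\ge1$ and put
$$d=m+n,\qquad m_0=m/\gcd(m,n).$$
We write $\norm{\cdot}$ for the largest absolute value of an entry of a vector or a matrix, and $\idist{\cdot}$ for the distance to the nearest integer vector. The set of \emph{badly approximable targets} for $A\in\Mat_{m\times n}(\R)$ is
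$$\Bad_A=\Big\{\eta\in\T^m:\ \liminf_{q\in\Z^n,\ \norm{q}\to\infty}\norm{q}^{n/m}\idist{Aq-\eta}>0\Big\}.$$
It always has full Hausdorff dimension (see \cite{ET}). An \emph{algebraic measure} on a torus is a translate of the Haar probability measure of a subtorus. Its dimension and codimension are those of the subtorus, and it is \emph{non-trivial} if its dimension is positive.

Let $X$ be the space of unimodular lattices in $\R^d$, and let
$$x_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\Z^d,\qquad h_t=\begin{pmatrix}e^{nt}I_m&0\\0&e^{-mt}I_n\end{pmatrix}.$$

\begin{defn}[\cite{LRSY,MRS}]
For $x\in X$ let $\partial(x)\subset X$ be the set of limit points of $h_tx$ as $t\to+\infty$. An \emph{accumulation sequence} for $x$ is a sequence $(x_0=x,x_1,\dots,x_k)$ with $x_{i+1}\in\partial(x_i)$. Let $\kappa(x)\in\{0,1,\dots,\infty\}$ be the supremum of the possible values of $k$, and let $\kappa(A)=\kappa(x_A)$. The matrix $A$ is \emph{$k$-divergent} if $\kappa(A)=k$.
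\end{defn}

By Dani's correspondence \cite{Da}, $\kappa(A)=0$ exactly when $A$ is singular, and $\kappa(A)=\infty$ when $A$ is badly approximable. The result we set out to improve is the following.

\begin{thm}[Theorem 1.14 in \cite{MRS}]\label{thm:MRS}
If $\gcd(m,n)=1$ and $\kappa(A)\ge m+n-1$, then $\mu(\Bad_A)=0$ for every non-trivial algebraic measure $\mu$ on $\T^m$.
\end{thm}

For Lebesgue measure, non-singularity is enough (\cite{Sh}, \cite[Theorem 1.6]{MRS}), and Kim and Neckrasov \cite{KN} have since found a necessary and sufficient condition. Beresnevich, Simmons and Velani \cite{BSV} showed that non-singularity is also enough on nondegenerate analytic manifolds; see \cite{Zh} for finite smoothness. These results do not cover proper affine subspaces, where non-singularity can be insufficient: for $n=1$ and $m\ge3$ there is a non-singular vector whose set of badly approximable targets contains a coset of codimension two \cite[Theorem 1.7]{MRS}. To our knowledge, Theorem~\ref{thm:MRS} has remained the best result for algebraic measures of positive codimension. Our main result is its sharp form.

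\begin{thm}\label{thm:main}
Let $0\le c\le m-1$ and $0\le k\le\infty$.
\begin{enumerate}
\item[(a)] If $c<m_0$ and $k>c$, then $\mu(\Bad_A)=0$ for every $k$-divergent $A\in\Mat_{m\times n}(\R)$ and every algebraic measure $\mu$ on $\T^m$ of codimension $c$.
\item[(b)] In all other cases there are a $k$-divergent $A\in\Mat_{m\times n}(\R)$ and an algebraic measure $\mu$ on $\T^m$ of codimension $c$ with $\mu(\Bad_A)=1$.
\end{enumerate}
\end{thm}

\begin{cor}
In Theorem~\ref{thm:MRS} the bound $m+n-1$ can be replaced by $m$, and by no smaller integer. If $\gcd(m,n)>1$, then no value of $\kappa(A)$ implies the conclusion.
\end{cor}

Part (a) follows from Theorem~\ref{thm:grids} below, which concerns arbitrary lattices and makes no assumption on $\gcd(m,n)$. That theorem also strengthens the dynamical conclusion of \cite{MRS}.

\begin{rem}
Theorem~\ref{thm:main} settles the problems of \cite[\S1.3]{MRS} on coprimality and on the possible values of $k$. The case $c=k=1$ gives a non-singular example of codimension one for all $m\ge2$ and $n\ge1$. In particular \cite[Question 2.13]{MRS} has a negative answer.
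\end{rem}

Our methods are not limited to algebraic measures. The next theorem needs no curvature or rationality assumption. Note that its hypothesis on $c$ forces $m\ne n$, and that for $c\ge m_0$ no such result is possible, by Theorem~\ref{thm:main}(b).

\begin{thm}\label{thm:manifolds}
Let $1\le c<m_0$. Put $k_0=c$ if $m>n$, and $k_0=c+1$ if $m<n$.
\begin{enumerate}
\item[(a)] If $\kappa(A)>k_0$, then $\Bad_A$ meets every $C^1$ submanifold of $\T^m$ of codimension $c$ in a set of zero $(m-c)$-dimensional volume.
\item[(b)] For every $0\le k\le k_0$ there is a $k$-divergent $A$ such that $\Bad_A$ contains the image of a non-empty open subset of an affine subspace of $\R^m$ of codimension $c$.
\end{enumerate}
\end{thm}

In particular, under the hypotheses of Theorem~\ref{thm:MRS} the set $\Bad_A$ is null on every $C^1$ curve. Finally, \cite[\S1.3]{MRS} asks whether $\mu(\Bad_A)\in\{0,1\}$ for all algebraic $\mu$, and whether, for non-singular $A$, the set $\Bad_A$ can have positive measure on a one-dimensional coset without containing it. One explicit vector answers both questions.

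\begin{thm}\label{thm:zeroone}
Let $m=2$ and $n=1$. There is a non-singular $\theta\in\R^2$ such that $\mu(\Bad_\theta)$ takes every value in $[0,1]$ as $\mu$ ranges over the algebraic measures on the circles $\T\times\{\eta_2\}$.
\end{thm}

\subsection{Two remaining problems}
\subsubsection*{Individual matrices} Our results extract all the information that $\kappa(A)$ carries, but they do not decide whether $\mu(\Bad_A)=0$ for a given pair $(A,\mu)$ in the range of Theorem~\ref{thm:main}(b). Is there a criterion like that of \cite{KN}?

\subsubsection*{Entire cosets} For $k\le c<m_0$ our examples contain almost all of a subtorus, but not the origin. For which $(m,n,k,c)$ can $\Bad_A$ contain an entire coset?

\section{From badly approximable targets to grids}

\subsection{Grids and subspaces}
We use the language of \cite[\S2]{MRS}. A \emph{grid} is a translate of a lattice in $X$. We denote the space of grids by $Y$ and the natural proper map by $\pi:Y\to X$, so that $\pi^{-1}(x)=\R^d/x$. A subspace $V<\R^d$ is \emph{$x$-rational} if it is spanned by $V\cap x$. Each algebraic measure on $\R^d/x$ is carried by a coset of such a subspace, which we call its \emph{direction}.

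Write $\R^d=E^+\oplus E^-$, where $E^+=\R^m$ is expanded by $h_t$ and $E^-=\R^n$ is contracted.

\begin{defn}
The \emph{expanding dimension} $\dim^+V$ of $V<\R^d$ is the dimension of the projection of $V$ to $E^+$. We call $V$ \emph{neutral} if every $h_t$ preserves $V$ and acts on it with determinant one.
\end{defn}

A neutral subspace is the sum of a subspace of $E^+$ and a subspace of $E^-$, whose dimensions $a,b$ satisfy $an=bm$. Hence
\begin{equation}\label{eq:neutral}
\text{a neutral subspace has dimension } ad/m \text{ for some multiple $a$ of } m_0.
\end{equation}

\subsection{Value sets and the main theorem}
Let $F(v,w)=\norm{v}^m\norm{w}^n$ for $(v,w)\in E^+\oplus E^-$. This function is $h_t$-invariant. A grid $y$ is $DV_F$ if $F(y)$ is dense in $[0,\infty)$. Equivalently, $y$ belongs to none of the countably many closed $h_t$-invariant sets
$$B_I=\{y\in Y:F(y)\cap I=\varnothing\},$$
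where $I\subset(0,\infty)$ is a non-empty open interval with rational endpoints.

\begin{lem}[Lemma 2.9 in \cite{MRS}]\label{lem:hyperplane}
If $y\in Y$ and $\dim V\ge d-1$, then $B_I$ does not contain all the grids $y+v$, $v\in V$.
\end{lem}
\begin{proof}
One of $V+E^+$ and $V+E^-$ is $\R^d$, so $F$ has a zero on every coset of $V$. As $F$ is unbounded on $y$, the intermediate value theorem gives $F(y+V)=[0,\infty)$.
\end{proof}

\begin{thm}\label{thm:grids}
Let $(x_0,\dots,x_k)$ be an accumulation sequence, and let $\mu$ be an algebraic measure on $\R^d/x_0$ whose direction has expanding dimension at least $\ell\ge1$. Assume that $k+\ell>m$ and that
\begin{equation}\label{eq:noneutral}
\text{there is no $x_k$-rational neutral subspace $V$ with }\ \ell d/m\le\dim V<d.
\end{equation}
Then for $\mu$-almost every $y$ the closure of $\{h_ty:t\ge0\}$ contains the whole fiber $\pi^{-1}(x_k)$. In particular, $\mu$-almost every grid is $DV_F$.
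\end{thm}

\begin{rem}\label{rem:automatic}
By \eqref{eq:neutral}, condition \eqref{eq:noneutral} is automatic if $m-\ell<m_0$, and so it always holds if $\gcd(m,n)=1$. Moreover, a lattice with $\partial(x_0)\ne\varnothing$ has no non-zero vector in $E^-$, so $\ell=1$ is allowed for every non-trivial $\mu$. Thus in the coprime case $k=m$ suffices. By comparison, \cite[Theorem 2.11]{MRS} needs $k=m+n-1$ and finds a coset of codimension one in the fiber.
\end{rem}

For $\eta\in\T^m$ put $y_\eta=x_A-(\eta,0)$. This grid consists of the vectors $(Aq+p-\eta,q)$ with $p,q$ integral. The positive values of $F$ coming from finitely many $q$ are bounded away from zero, and therefore
\begin{equation}\label{eq:DV}
y_\eta\text{ is }DV_F\ \Longrightarrow\ \eta\notin\Bad_A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) assuming Theorem~\ref{thm:grids}]
The map $\eta\mapsto y_\eta$ sends $\mu$ to an algebraic measure on $\R^d/x_A$ whose direction is a subspace of $E^+$ of dimension $\ell=m-c$. Apply Theorem~\ref{thm:grids} to an accumulation sequence $(x_A,x_1,\dots,x_{c+1})$, and use Remark~\ref{rem:automatic} and \eqref{eq:DV}.
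\end{proof}

\section{Proofs of Theorems \ref{thm:grids} and \ref{thm:manifolds}(a)}

As in \cite[\S6]{MRS}, we push an algebraic measure along the accumulation sequence. There the dimension is shown to increase at each step, which takes up to $d-1$ steps. We show that already the expanding dimension increases.

Let $x'\in\partial(x)$. Then there are $t_l\to\infty$ and $\varepsilon_l\to I$ in $\SL_d(\R)$ with $\varepsilon_lh_{t_l}x=x'$, and we keep this notation throughout the section. We use two facts from \cite{MRS}, both proved there by short computations with characters.
\begin{enumerate}
\item[(M1)] If the Haar measures of subtori of $\R^d/x'$ with directions $V_l$ converge, then the limit is the Haar measure of a subtorus whose direction contains all but finitely many $V_l$ \cite[Theorem 5.1]{MRS}.
\item[(M2)] If $\rho$ is an absolutely continuous probability measure on $\R^d/x$, then $(\varepsilon_lh_{t_l})_*\rho$ converges to the Haar measure of $\R^d/x'$ \cite[Proposition 4.2]{MRS}.
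\end{enumerate}
Omitting $\varepsilon_l$ does not affect limits of measures on $Y$.

\subsection{Jump in the expanding dimension}
Let $V\ne0$ be $x$-rational, and let $\mathbf v$ be the wedge product of a basis of $V\cap x$. Put $a=\dim^+V$ and $b=\dim(V\cap E^-)=\dim V-a$. Computing in a real basis of $V$ which contains a basis of $V\cap E^-$, we find that as $t\to\infty$,
\begin{equation}\label{eq:growth}
e^{-\omega(V)t}h_t\mathbf v\to\mathbf v_\infty,\qquad\text{where }\ \omega(V)=an-bm=d\dim^+V-m\dim V.
\end{equation}
Here $\mathbf v_\infty$ is a non-zero pure tensor with $h_t\mathbf v_\infty=e^{\omega(V)t}\mathbf v_\infty$. Neutral subspaces have $\omega(V)=0$.

\begin{lem}\label{lem:upper}
Let $x'\in\partial(x)$ and let $V\neq0$ be $x$-rational. Then $m\dim V\le d\dim^+V$. If equality holds, there is an $x'$-rational neutral subspace of dimension $\dim V$.
\end{lem}
\begin{proof}
The tensors $\varepsilon_lh_{t_l}\mathbf v$ are non-zero elements of the discrete group $\wedge^{\dim V}x'$. They cannot tend to zero, so $\omega(V)\ge0$. If $\omega(V)=0$, they tend to $\mathbf v_\infty$, which therefore lies in this group. The subspace defined by $\mathbf v_\infty$ is then $x'$-rational and neutral.
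\end{proof}

\begin{lem}\label{lem:lower}
Let $x'\in\partial(x)$ and let $\mu$ be an algebraic measure on $\R^d/x$ with direction $V\ne0$. Then a subsequence of $(h_{t_l})_*\mu$ converges to an algebraic measure on $\R^d/x'$ whose direction $V'$ satisfies
$$m\dim V'\ge d\dim^+V.$$
\end{lem}
\begin{proof}
Each $(\varepsilon_lh_{t_l})_*\mu$ is a translate of the Haar measure of a subtorus of $\R^d/x'$. Pass to a subsequence along which both the translations and the Haar measures converge. By (M1) the limit is algebraic, and its direction $V'$ contains $\varepsilon_lh_{t_l}V$ for large $l$. Put $j=\dim V'-\dim V$ and
$$\Lambda_l=(\varepsilon_lh_{t_l})^{-1}(V'\cap x')\subset x.$$
Then $\Lambda_l\cap V=x\cap V$, and the covolume of $h_{t_l}\Lambda_l$ in its span is bounded.

The image of $\Lambda_l$ in $\R^d/V$ is a subgroup of rank $j$ of a fixed lattice, namely the image of $x$. Its covolume is therefore bounded below, independently of $l$. With the quotient Euclidean norms, the map $\R^d/V\to\R^d/h_tV$ induced by $h_t$ multiplies lengths by at least $e^{-mt}$. Together with \eqref{eq:growth}, this shows that the covolume of $h_{t_l}\Lambda_l$ is at least a constant times $e^{\omega(V)t_l}e^{-mjt_l}$. Hence $\omega(V)\le mj$, which is the required inequality.
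\end{proof}

\begin{prop}\label{prop:jump}
Let $(x_0,\dots,x_k)$, $k\ge1$, be an accumulation sequence, and let $\mu_0$ be an algebraic measure on $\R^d/x_0$ with direction $V_0$. Assume that $\dim^+V_0\ge\ell\ge1$ and that \eqref{eq:noneutral} holds. Then there are algebraic measures $\mu_i$ on $\R^d/x_i$, with directions $V_i$, such that
$$\dim^+V_{k-1}\ge\min\{m,\ell+k-1\},\qquad m\dim V_k\ge d\dim^+V_{k-1}.$$
Moreover, $\mu_i(B)\ge\mu_0(B)$ for every closed $B\subset Y$ such that $h_tB\subset B$ for all $t\ge0$.
\end{prop}
\begin{proof}
Obtain $\mu_{i+1}$ from $\mu_i$ by Lemma~\ref{lem:lower}. For $B$ as in the statement,
$$\mu_{i+1}(B)\ge\limsup_l\mu_i(h_{t_l}^{-1}B)\ge\mu_i(B).$$
For $1\le i\le k-1$ the two lemmas give
$$d\dim^+V_{i-1}\le m\dim V_i\le d\dim^+V_i.$$
Suppose that $\dim^+V_i=\dim^+V_{i-1}<m$. Then equality holds throughout, and $\ell d/m\le\dim V_i<d$. By repeated use of Lemma~\ref{lem:upper}, each of $x_{i+1},\dots,x_k$ has a rational neutral subspace of this dimension, contrary to \eqref{eq:noneutral}. So for $i\le k-1$ the expanding dimension increases strictly until it reaches $m$.
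\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:grids}]
Let $O\subset Y$ be an open set meeting $\pi^{-1}(x_k)$, and let $B$ be the closed set of grids whose forward orbit avoids $O$. Since $Y$ is second countable, it is enough to show that $\mu(B)=0$. Suppose not. Proposition~\ref{prop:jump} gives $\mu_{k-1}(B)>0$ and $V_{k-1}+E^-=\R^d$.

Let $\rho$ be the normalized restriction of $\mu_{k-1}$ to $B$, and let $\rho'$ be its convolution with the uniform measure on the unit ball of $E^-$. Then $\rho'$ is absolutely continuous on $\R^d/x_{k-1}$. By (M2), its images under suitable $h_{t_l}$ converge to the Haar measure of $\R^d/x_k$. As $h_t$ contracts $E^-$, the images of $\rho$ have the same limit. They are supported in $B$, so $\pi^{-1}(x_k)\subset B$. This contradicts $B\cap O=\varnothing$. The last assertion of the theorem follows from Lemma~\ref{lem:hyperplane}.
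\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}(a)]
Put $\ell=m-c$ and $k=k_0+1\ge2$, and take an accumulation sequence $(x_A,x_1,\dots,x_k)$. Condition \eqref{eq:noneutral} holds because $c<m_0$. Let $s\mapsto\eta(s)$ be a $C^1$ immersion of an open subset of $\R^\ell$ in $\R^m$. By \eqref{eq:DV}, it suffices to show that each set $S=\{s:y_{\eta(s)}\in B_I\}$ is null.

Suppose that $S$ has a Lebesgue density point $s_0$. Choose $t_l\to\infty$ with $h_{t_l}y_{\eta(s_0)}\to y_1\in\pi^{-1}(x_1)$. For every $v\in\R^\ell$ there are points $s_l=s_0+e^{-nt_l}(v+o(1))$ in $S$, and then
$$h_{t_l}y_{\eta(s_l)}\to y_1-(\eta'(s_0)v,0).$$
So $B_I$ contains the orbit of $y_1$ under an $\ell$-dimensional subspace of $E^+$. The closure of this orbit carries an algebraic measure $\mu_1$ with $\mu_1(B_I)=1$, whose direction has expanding dimension at least $\ell$.

If $m<n$, then $(k-1)+\ell>m$, and this contradicts Theorem~\ref{thm:grids} for $(x_1,\dots,x_k)$. If $m>n$, apply Proposition~\ref{prop:jump} to $(x_1,\dots,x_k)$. Since $\ell+k-2=m-1$, we obtain an algebraic measure supported in $B_I$ of dimension at least $(m-1)d/m>d-2$. This contradicts Lemma~\ref{lem:hyperplane}.
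\end{proof}

\section{Dual approximation, transference and first counterexamples}

\subsection{Transference}
Our badly approximable targets come from the following classical argument; compare \cite[Chapter V]{Ca}.

\begin{lem}\label{lem:transfer}
Let $A\in\Mat_{m\times n}(\R)$, $\eta\in\T^m$ and $C,\delta>0$. Suppose that for all large $t$ there is $a\in\Z^m$ with
$$\norm a\le Ce^{nt},\qquad\idist{A^Ta}\le Ce^{-mt},\qquad\idist{a\cdot\eta}\ge\delta.$$
Then $\eta\in\Bad_A$.
\end{lem}
\begin{proof}
Given a large $q\in\Z^n$, define $t$ by $e^{mt}=2nC\norm q/\delta$. Then
$$\delta\le\idist{a\cdot\eta}\le m\norm a\idist{Aq-\eta}+n\norm q\idist{A^Ta}\le mCe^{nt}\idist{Aq-\eta}+\delta/2,$$
and $e^{nt}$ is a constant multiple of $\norm q^{n/m}$.
\end{proof}

\subsection{An explicit example}
The following construction is the simplest case of the mechanism used in \S\S\ref{sec:return}--\ref{sec:sharp}. In it $\theta_1$ is uniformly well approximated by the multiples of $\theta_2$; such pairs are studied in \cite{KL}.

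\begin{proof}[Proof of Theorem~\ref{thm:zeroone}]
For $j\ge1$ put
$$q_j=2^{3^j},\qquad\delta_j=q_j\sum_{i>j}q_i^{-1},\qquad\delta_j'=\sum_{i\ge j}\delta_i,\qquad N_j=\sum_{i<j}q_i.$$
Then $\delta_j\sim\delta_j'\sim q_j^{-2}$. Let $\theta_1=-\sum_j\delta_j$ and $\theta_2=\sum_jq_j^{-1}$. We have $q_j\theta_2=p_j+\delta_j$ with $p_j$ odd, and $\theta_1+N_j\theta_2\equiv-\delta_j'\pmod1$. Using $a=(1,N_j)$ for $q_{j-1}\le e^t\le q_j$ in Lemma~\ref{lem:transfer}, we get
\begin{equation}\label{eq:example}
\liminf_j\idist{\eta_1+N_j\eta_2}>0\ \Longrightarrow\ \eta\in\Bad_\theta.
\end{equation}

The lattice dual to $x_\theta$ is $\{(a,b-a\cdot\theta):a\in\Z^2,\ b\in\Z\}$. It contains $(1,N_j,\delta_j')$ and $(0,q_j,-\delta_j)$, and these extend to a basis because $\gcd(p_j,q_j)=1$. Let $e^{t_j}=q_j$. The images of the two vectors under $h_{-t_j}$ tend to $(0,0,1)$ and $(0,1,-1)$. By unimodularity, these images extend to bounded bases of the lattices dual to $h_{t_j}x_\theta$. In particular $\theta$ is non-singular.

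Suppose now that $\idist{q_j\eta_2}\to0$, and that $\idist{\eta_1+N_j\eta_2}\to0$ along a subsequence. Along it, $h_{t_j}y_\eta$ has a point whose scalar products with the three basis vectors are $o(1)$, $o(1)$ and $O(1)$. This point is bounded and its last coordinate tends to zero. So there are integers $r_j=o(q_j^2)$ with $\idist{r_j\theta-\eta}=O(q_j^{-1})$. If $\eta\notin\Z\theta+\Z^2$, then $|r_j|\to\infty$ and $\eta\notin\Bad_\theta$. Thus, when $\idist{q_j\eta_2}\to0$, the converse of \eqref{eq:example} holds for all but countably many $\eta_1$.

Given $\lambda\in[0,1]$, choose $\eps_j\in q_j^{-2}\Z$ tending to zero such that the set of limit points of the partial sums of $\sum\eps_j$ is $[0,\lambda]$. Let $\eta_2=\sum_j\eps_j/q_j$. Since $q_{j+1}=q_j^3$, we have $q_j\eta_2\equiv\eps_j+O(q_j^{-2})\pmod1$. Hence $\idist{q_j\eta_2}\to0$, and the limit points of $N_j\eta_2$ in $\T$ form an arc of length $\lambda$. So $\Bad_\theta$ has measure $1-\lambda$ on $\T\times\{\eta_2\}$.
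\end{proof}

\subsection{The necessity of $c<m_0$}
This is a product construction, extending \cite[Example 2.12]{MRS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $c\ge m_0$]
Let $n_0=n/\gcd(m,n)$ and choose a $k$-divergent $m_0\times n_0$ matrix $A_0$. For $k=0$ take the zero matrix, and for $k=\infty$ a badly approximable one. For $1\le k<\infty$, matrices of every size with this property are constructed in \cite[\S4]{LRSY}. Let $A=\diag(A_0,\dots,A_0)$ have $\gcd(m,n)$ blocks. Then $h_tx_A$ is a direct sum of copies of the trajectory of $x_{A_0}$, with time rescaled. By Mahler's criterion $A$ is $k$-divergent.

As $\Bad_{A_0}$ is uncountable, it contains a point $\eta_0\notin A_0\Z^{n_0}+\Z^{m_0}$. Then
$$\inf_{q\in\Z^{n_0}}(1+\norm q)^{n/m}\idist{A_0q-\eta_0}>0.$$
Looking at the first $m_0$ coordinates, we see that $\Bad_A$ contains $\{\eta_0\}\times\T^{m-m_0}$, and hence a coset of codimension $c$.
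\end{proof}

\subsection{Smaller matrices and their order of divergence}
In the remaining examples we build $-A^T$ one column at a time. Let $1\le\alpha\le m$ and $1\le\beta\le n$. On $\R^{\alpha+\beta}=\R^\alpha\oplus\R^\beta$ define, for $\Theta\in\Mat_{\beta\times\alpha}(\R)$,
$$g_t(a,w)=(e^{-nt}a,e^{mt}w),\qquad u(\Theta)(a,w)=(a,w+\Theta a),\qquad\norm z_{\Theta,t}=\norm{g_tu(\Theta)z}.$$
The rates are always $n$ and $m$, so $g_t$ need not preserve volume. For $t\ge0$ put
$$f_\Theta(t)=\min\big(\{1\}\cup\{\norm z_{\Theta,t}:0\ne z\in\Z^{\alpha+\beta}\}\big).$$

Let $\cF$ be the set of functions $f:[0,\infty)\to[0,1]$ with $f(t)\le e^{d|t-s|}f(s)$ for all $s,t$. It is compact and metrizable under pointwise convergence, the shifts $S_tf=f(t+\cdot)$ are continuous on it, and $\Theta\mapsto f_\Theta$ is a continuous map to $\cF\smallsetminus\{0\}$. For $f\ne0$ let $\kappa(f)$ be the supremum of those $k$ for which there are non-zero $f_0=f,f_1,\dots,f_k$ with $f_{i+1}$ a limit point of $S_tf_i$ as $t\to\infty$. By compactness and induction on $k$,
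\begin{equation}\label{eq:monotone}
f\ge\delta f'\text{ with }\delta>0,\ f'\ne0\quad\Longrightarrow\quad\kappa(f)\ge\kappa(f').
\end{equation}
For $x\in X$ let $f_x(t)$ be the minimum of $1$ and the length of a shortest non-zero vector of the lattice dual to $h_tx$. The map $x\mapsto f_x$ is continuous and intertwines $h_t$ with $S_t$. By Mahler's criterion, the non-zero limit points of $S_tf_x$ are exactly the functions $f_{x'}$ with $x'\in\partial(x)$. As the dual of $h_tx_A$ is $g_tu(-A^T)\Z^d$, we conclude that
\begin{equation}\label{eq:kappa}
\kappa(A)=\kappa(f_{-A^T}).
\end{equation}

In \cite[\S7]{MRS} a non-singular vector is produced by adding random coordinates. The same device preserves every order of divergence.

\begin{lem}\label{lem:extend}
Suppose that $\alpha n\le\beta m$. Let $\Theta\in\Mat_{\beta\times\alpha}(\R)$ be obtained from a fixed smaller matrix $\Theta'$ by appending first some zero rows and then some columns. Then $\kappa(f_\Theta)\ge\kappa(f_{\Theta'})$ for Lebesgue almost every choice of the new columns.
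\end{lem}
\begin{proof}
Zero rows do not change $\varphi=f_{\Theta'}$, and $f_\Theta$ depends only on $\Theta$ modulo $1$. Choose the new entries independently and uniformly in $[0,1]$, and let $\nu$ be the law of $f_\Theta$. If $f_\Theta(t)<\eps<\varphi(t)$, then some $a\in\Z^\alpha$ with a non-zero new coordinate satisfies $\norm a<\eps e^{nt}$ and $\idist{\Theta a}<\eps e^{-mt}$. There are at most $(3\eps e^{nt})^\alpha$ candidates for $a$, and for each of them $\Theta a$ is uniformly distributed in $\T^\beta$. As $\alpha n\le\beta m$, it follows that
\begin{equation}\label{eq:tail}
\nu\{f:f(t)<\eps\}\le3^d\eps\qquad\text{whenever }t\ge0\text{ and }0<\eps<\varphi(t).
\end{equation}

We prove the following by induction on $k$. If a probability measure $\nu$ on $\cF$ satisfies \eqref{eq:tail} for some $\varphi\ne0$ with $\kappa(\varphi)\ge k$, then for each $\delta>0$ there is a compact set $K$ of non-zero functions with $\kappa\ge k$ such that $\nu(K)>1-\delta$. For $k=0$ this holds because \eqref{eq:tail} gives $\nu(\{0\})=0$.

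For $k\ge1$ choose $t_l\to\infty$ such that $S_{t_l}\varphi\to\varphi_1\ne0$ with $\kappa(\varphi_1)\ge k-1$, and such that $(S_{t_l})_*\nu$ converges to some $\nu_1$. The sets in \eqref{eq:tail} are open, so $(\nu_1,\varphi_1)$ satisfies \eqref{eq:tail}. Let $K_1$ be given by the induction hypothesis. For every open $O\supset K_1$,
$$\nu\{f:S_{t_l}f\in O\text{ for infinitely many }l\}\ge\limsup_l\nu(S_{t_l}^{-1}O)\ge\nu_1(K_1).$$
Let $O$ decrease to $K_1$ through metric neighbourhoods. We obtain a Borel set of measure greater than $1-\delta$ consisting of functions whose shifts accumulate in $K_1$. These have $\kappa\ge k$, and we take for $K$ a large compact subset.
\end{proof}

\section{Perturbing a rational matrix}\label{sec:return}

From now on
$$1\le\alpha\le m_0,\qquad\beta=\lceil\alpha n/m\rceil,\qquad r=\alpha+\beta.$$
Let $e_1,\dots,e_\alpha,e_1',\dots,e_\beta'$ be the standard basis of $\R^\alpha\oplus\R^\beta$, and let $\phi$ be the first coordinate. A \emph{relation} of $\Theta$ is a vector $z\in\Z^r$ with $u(\Theta)z\in\R^\alpha$. We call a matrix \emph{triangular} if it preserves $\R^\alpha$. Conjugation by $g_t$ fixes the diagonal blocks of a triangular matrix and multiplies the remaining block by $e^{-dt}$.

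Throughout this section we fix a rational $\Theta_0\in\Mat_{\beta\times\alpha}(\R)$, a relation $z_0$ of $\Theta_0$, and a homomorphism $\psi:\Z^r\to\Z$ with $\psi(z_0)=1$. The goal is to perturb $\Theta_0$ so that $z_0$ remains bounded until a large time $t$, after which the trajectory imitates a prescribed one. It is essential that \emph{the constants implied by $\ll$ and $\asymp$ depend only on $m$ and $n$}. The meaning of ``large $t$'' may depend on all the data.

\subsection{Moving to the origin}
\begin{lem}\label{lem:origin}
There are $\gamma_0\in\GL_r(\Z)$ with $\gamma_0e_1=z_0$ and $\psi\circ\gamma_0=\phi$, a linear map
$$L(a,w)=\big(\sigma_1a_1,\ \sigma_2(a_2+\lambda_2a_1),\dots,\sigma_\alpha(a_\alpha+\lambda_\alpha a_1),\ \tau_1w_1,\dots,\tau_\beta w_\beta\big)$$
with $\sigma_i,\tau_j>0$ and $\prod\sigma_i\prod\tau_j=1$, and a continuous map $Z\mapsto\Theta(Z)$ defined near $0\in\Mat_{\beta\times\alpha}(\R)$, with the following properties. We have $\Theta(0)=\Theta_0$, the matrix $\Theta(Z)$ is rational when $Z$ is, and for all small $Z$, all large $t$ and all $z\in\R^r$,
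\begin{equation}\label{eq:origin}
\norm{\gamma_0z}_{\Theta(Z),t}\asymp\norm{Lg_tu(Z)z}.
\end{equation}
\end{lem}
\begin{proof}
By Minkowski's reduction theory, every lattice of rank at most $d$ has a basis $(s_i)$ with $\norm{\sum c_is_i}\asymp\max|c_i|\norm{s_i}$ for all real $c_i$. Call such a basis reduced.

We have $\Z^r=\Z z_0\oplus\ker\psi$. The group $\Lambda=u(\Theta_0)\ker\psi$ meets $\R^\alpha$ in a lattice of rank $\alpha-1$ and projects onto a lattice in $\R^\beta$. Choose reduced bases $s_2,\dots,s_\alpha$ and $s_1',\dots,s_\beta'$ of these two lattices, and put $s_1=u(\Theta_0)z_0$. The $s_i$, together with lifts of the $s_j'$ to $\Lambda$, form a basis of $u(\Theta_0)\Z^r$. They are the columns of a triangular matrix $u(\Theta_0)\gamma_0$, and $\gamma_0$ is as required. Let $L_0$ be the block diagonal part of this matrix.

Write $s_1=s_1^\perp+\sum_{i\ge2}\lambda_is_i$ with $s_1^\perp$ orthogonal to $s_2,\dots,s_\alpha$. Take $\sigma_1=\norm{s_1^\perp}$, $\sigma_i=\norm{s_i}$ for $i\ge2$, and $\tau_j=\norm{s_j'}$. Then $\norm{L_0z}\asymp\norm{Lz}$ for all $z$. As $|\det L_0|=1$, we get $\det L\asymp1$, and we rescale $L$ so that $\det L=1$.

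For small $Z$ the subspace $\gamma_0u(-Z)\R^\alpha$ is close to $u(-\Theta_0)\R^\alpha$. So it equals $u(-\Theta(Z))\R^\alpha$ for a unique $\Theta(Z)$, which is continuous in $Z$ and is rational when $Z$ is. The matrix $p(Z)=u(\Theta(Z))\gamma_0u(-Z)$ is triangular, and $g_tp(Z)g_{-t}\to L_0$ as $Z\to0$ and $t\to\infty$. Now \eqref{eq:origin} follows from
\[g_tu(\Theta(Z))\gamma_0=\big(g_tp(Z)g_{-t}\big)\,g_tu(Z).\qedhere\]
\end{proof}

\subsection{The return step}
For $\alpha\ge2$ put $\beta'=\lceil(\alpha-1)n/m\rceil$, and let $\Gamma\subset\Z^r$ be generated by $e_1,\dots,e_{\alpha-1},e_1',\dots,e_{\beta'}'$. This is the integer lattice of the preceding level $\alpha-1$.

\begin{prop}\label{prop:return}
Let $2\le\alpha\le m_0$. There are $C_0\ge1$ and $\eps_0>0$, depending only on $m$ and $n$, with the following property. Let $\Xi\in\Mat_{\beta\times\alpha}(\R)$ be rational with $\norm\Xi\le\eps_0$. Then for all large $t$ there are a rational matrix $\Theta^t$ and $\gamma^t\in\GL_r(\Z)$ such that $\Theta^t\to\Theta_0$ as $t\to\infty$, and
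\begin{enumerate}
\item[(i)] $\norm{z_0}_{\Theta^t,t}\le C_0$;
\item[(ii)] $\norm{\gamma^tz}_{\Theta^t,t+s}\le C_0\norm z_{\Xi,s}$ and $\psi(\gamma^tz)=\phi(z)$, for all $z\in\Gamma$ and $s\ge0$;
\item[(iii)] $\norm{\gamma^tz}_{\Theta^t,t+s}\ge C_0^{-1}\norm z_{\Xi,s}$, for all $z\in\Z^r$ and $s\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
Use the notation of Lemma~\ref{lem:origin}, and put $T=e^t$ and $n'=\beta m-(\alpha-1)n\ge n$. Let $G$ be the map $Lg_t$ followed by multiplication of the first coordinate by $T^{n-n'}\le1$. It is block diagonal and has determinant one.

\emph{Step 1: an explicit perturbation.} Choose powers of two
$$M_i\asymp T^n/\sigma_i\quad(2\le i\le\alpha),\qquad N_j\asymp\tau_jT^m\quad(1\le j\le\beta).$$
Put $P_0=Q_0=1$, $Q_j=N_1\cdots N_j$, and $P_i=Q_\beta/(M_{i+1}\cdots M_\alpha)$ for $1\le i\le\alpha$. Then $P_\alpha=Q_\beta$ and $P_1\asymp T^{n'}/\sigma_1$. For large $t$, both $(P_i)$ and $(Q_j)$ are increasing sequences of powers of two. Let $Z$ be the matrix whose $(j,i)$ entry is the fractional part of $P_{i-1}/Q_j$.

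The limit of $\log(P_{i-1}/Q_j)/\log T$ is $-jm$ if $i=1$, and $(\beta-j)m-(\alpha-i+1)n$ if $i\ge2$. The latter is not zero, because $1\le\alpha-i+1<m_0$. So each $P_{i-1}/Q_j$ either tends to zero or is eventually an integer. Hence $Z\to0$.

The lattice $u(Z)\Z^r$ consists of all $(a,w)$ with $a\in\Z^\alpha$ and $w_j\equiv Q_j^{-1}\sum_ia_iP_{i-1}\pmod1$. It therefore contains the vectors
\begin{align*}
\xi_i&=\frac{P_i}{P_{i-1}}e_i-e_{i+1}&&(1\le i\le\alpha),\\
\zeta_j&=\frac{Q_{j-1}}{P_{i(j)-1}}e_{i(j)}+\sum_{l\ge j}\frac{Q_{j-1}}{Q_l}e_l'&&(1\le j\le\beta),
\end{align*}
where $e_{\alpha+1}=0$ and $i(j)$ is defined by $P_{i(j)-1}\le Q_{j-1}<P_{i(j)}$. Their determinant is $P_\alpha/Q_\beta=1$, so they form a basis. Note that $\zeta_1=u(Z)e_1$. Since $(\beta'-1)m<(\alpha-1)n$, we have $Q_{\beta-\beta'+1}\ge P_1$ for large $t$. Therefore
\begin{equation}\label{eq:phi}
\phi(\zeta_1)=1,\qquad\phi(\xi_i)=0\ \text{ for }i\ge2,\qquad\phi(\zeta_j)=0\ \text{ for }j\ge\beta-\beta'+2.
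\end{equation}

\emph{Step 2: a bounded basis.} For $i\ge2$ we have $G\xi_i=T^{-n}\sigma_iM_ie_i+o(1)$. These vectors have norm $\ll1$, and they span the same space as $e_2,\dots,e_\alpha$. For each of the other basis vectors, the first coordinate of its image under $G$ has absolute value at most $\sigma_1T^{-n'}P_1\ll1$, and the $e_l'$-coordinate has absolute value at most $\tau_lT^m/N_l\ll1$. By adding integer combinations of $\xi_2,\dots,\xi_\alpha$ to $\xi_1,\zeta_2,\dots,\zeta_\beta$, we make the remaining coordinates of their images $\ll1$ as well. We leave $\zeta_1$ unchanged, since the remaining coordinates $T^{-n}\sigma_i\lambda_i$ of $G\zeta_1$ tend to zero. None of this affects \eqref{eq:phi}.

Let $u(Z)\gamma_1$, with $\gamma_1\in\GL_r(\Z)$, be the matrix whose columns are the modified vectors in the order
$$\xi_2,\dots,\xi_\alpha,\ \xi_1,\ \zeta_1,\ \zeta_\beta,\zeta_{\beta-1},\dots,\zeta_2.$$
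Then $D=Gu(Z)\gamma_1$ is triangular, $\norm D\ll1$ and $|\det D|=1$. So $D$ lies in a compact set $\Omega$ of invertible triangular matrices which depends only on $m$ and $n$. Also $\gamma_1e_1'=e_1$, and by \eqref{eq:phi} the restriction of $\phi\circ\gamma_1$ to $\Gamma$ is the $e_1'$-coordinate.

\emph{Step 3: inserting $\Xi$.} For an integer $K$ define $\gamma_2\in\GL_r(\Z)$ by $\gamma_2e_1=Ke_1+e_1'$ and $\gamma_2e_1'=e_1$, the other basis vectors being fixed. Then $\gamma_2\Gamma=\Gamma$ and
\begin{equation}\label{eq:marking}
\phi(\gamma_1\gamma_2z)=\phi(z)\qquad(z\in\Gamma).
\end{equation}
The subspace $\gamma_2\R^\alpha$ tends to $\R^\alpha$ as $K\to\infty$. So we can fix $K$, and then $\eps_0$, in terms of $\Omega$ alone, such that
$$D\gamma_2u(-\Xi)\R^\alpha=u(-W)\R^\alpha\quad\text{for some $W$ with }\norm W\le1.$$
The matrix $D'=u(W)D\gamma_2u(-\Xi)$ is triangular, with $\norm{D'}\ll1$ and $|\det D'|=1$. The same is true of $g_sD'g_{-s}$ for $s\ge0$, and hence
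\begin{equation}\label{eq:Dprime}
\norm{g_sD'u(\Xi)z}\asymp\norm z_{\Xi,s}\qquad(s\ge0).
\end{equation}
Write $G=\diag(G_1,G_2)$ and $Z'=Z+G_2^{-1}WG_1$. Both $G_1$ and $G_2^{-1}$ tend to zero, so $Z'\to0$. Moreover
$$Gu(Z')\gamma_1\gamma_2=u(W)D\gamma_2=D'u(\Xi).$$
In particular $u(-Z')\R^\alpha=\gamma_1\gamma_2u(-\Xi)\R^\alpha$, so $Z'$ is rational.

Take $\Theta^t=\Theta(Z')$ and $\gamma^t=\gamma_0\gamma_1\gamma_2$. The maps $Lg_t$ and $G$ differ only in the first coordinate, where $G$ is the smaller. So \eqref{eq:origin} and \eqref{eq:Dprime} give, for $z\in\Z^r$ and $s\ge0$,
$$\norm{\gamma^tz}_{\Theta^t,t+s}\asymp\max\big\{\norm z_{\Xi,s},\ \sigma_1e^{-n(t+s)}|\phi(\gamma_1\gamma_2z)|\big\}.$$
This proves (iii). For $z\in\Gamma$ and large $t$, the second term is at most the first, by \eqref{eq:marking}. Together with $\psi\circ\gamma_0=\phi$ this proves (ii). Finally $z_0=\gamma^t(e_1-Ke_1')$, so (i) follows from (ii) after enlarging $C_0$.
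\end{proof}

\subsection{One more step when $m<n$}
The following substitute for $\alpha=1$ is the source of the difference between the two cases of Theorem~\ref{thm:manifolds}(b).

\begin{lem}\label{lem:base}
Let $\alpha=1$ and $m<n$. For all large $t$ there are a rational matrix $\Theta^t$ and a primitive relation $z^t$ of $\Theta^t$ such that $\Theta^t\to\Theta_0$, the integer $\psi(z^t)$ is odd, and
$$\norm{z_0}_{\Theta^t,t}\ll1,\qquad\norm{z^t}_{\Theta^t,t}\ll1,\qquad f_{\Theta^t}(t)\gg1.$$
\end{lem}
\begin{proof}
Here $\beta\ge2$ and $m'=(n-m)/(\beta-1)\in(0,m]$. With $T=e^t$, choose positive even integers $N_1\asymp\tau_1T^m$ and $N_j\asymp\tau_jT^{m'}$ for $j\ge2$. Put $Q_j=N_1\cdots N_j$ and $q=Q_\beta+1\asymp T^n/\sigma_1$. Let $Z$ be the column with entries $Z_j=Q_\beta/(qQ_j)$, so that $Z\to0$. Take $\Theta^t=\Theta(Z)$ and $z^t=\gamma_0(q,-qZ)$. As $qZ_\beta=1$, this is a primitive relation, and $\psi(z^t)=q$ is odd. The two upper bounds follow from \eqref{eq:origin}, because $\sigma_1T^{-n}q\ll1$, $\tau_1T^mZ_1\ll1$, and $T^mZ_j\to0$ for $j\ge2$.

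For the lower bound, let $(a,w)\in u(Z)\Z^r$ be non-zero. If $|w_j|\ge1/(2N_j)$ for some $j$, then $\tau_jT^m|w_j|\gg1$. Otherwise, let $a'\equiv a\pmod q$ with $|a'|<q/2$. Then $w_\beta=a'/q$. The numbers $w_{j-1}$ and $N_jw_j$ are congruent modulo $1$ and lie in $(-1/2,1/2)$, so they are equal. Thus $w=a'Z$, and $1/2>N_1|w_1|=|a'|Q_\beta/q$ forces $a'=0$. So $w=0$, $|a|\ge q$ and $\sigma_1T^{-n}|a|\gg1$. In both cases $\norm{Lg_t(a,w)}\gg1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}(b) and \ref{thm:manifolds}(b)}\label{sec:sharp}

We now iterate the perturbations of \S\ref{sec:return}. Passing through a rapidly converging sequence of rational objects goes back to Khintchine \cite{Kh}. The idea of raising $\kappa$ by imitating longer and longer pieces of a given trajectory is used, for templates, in \cite{LRSY}. Our additional task is to keep, at all times, a bounded vector with prescribed first coordinate.

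\subsection{Guarded matrices}
There are two versions of the construction. In the \emph{exact version}, a vector $z\in\Z^r$ is \emph{marked} if $\phi(z)=1$. In the \emph{odd version}, which we use only when $m<n$, it is marked if it is primitive and $\phi(z)$ is odd.

\begin{defn}
A finite set $\cG$ of marked vectors \emph{$C$-guards} $\Theta$ if $\min_{z\in\cG}\norm z_{\Theta,t}<C$ for all $t\ge0$.
\end{defn}

\begin{prop}\label{prop:construct}
Let $1\le\alpha\le m_0$ and $\eps>0$. Put $k=\alpha-1$ in the exact version and $k=\alpha$ in the odd version. There are $C>1$ and rational $\beta\times\alpha$ matrices $\Theta_j$ with $\norm{\Theta_j}\le\eps$, each $C$-guarded by a set $\cG_j$, which converge to a matrix $\Theta$ with $\kappa(f_\Theta)\ge k$.
\end{prop}
\begin{proof}
We use induction on $\alpha$. For $\alpha=1$ in the exact version take $\Theta_j=0$ and $\cG_j=\{e_1\}$. We treat all other cases together.

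\emph{The models.} If $\alpha\ge2$, apply the induction hypothesis with $\eps_0$ in place of $\eps$. This gives $\beta'\times(\alpha-1)$ matrices $\Theta_j'\to\Theta'$, which are $C'$-guarded by sets $\cG_j'\subset\Gamma$. By Lemma~\ref{lem:extend} we can append zero rows and one column to $\Theta'$ to get a $\beta\times\alpha$ matrix $\Xi$ with $\norm\Xi\le\eps_0$ and $\kappa(f_\Xi)\ge k-1$. Append zero rows and a rational column to each $\Theta_j'$ to get matrices $\Xi_j\to\Xi$ with $\norm{\Xi_j}\le\eps_0$. Then $\cG_j'$ also $C'$-guards $\Xi_j$. Put $\varphi_j=f_{\Xi_j}$ and $\varphi=f_\Xi$. If $\alpha=1$, put $\varphi_j(s)=\varphi(s)=e^{-ns}$. In both cases $\varphi_j\to\varphi$ and $\kappa(\varphi)\ge k-1$.

\emph{The recursion.} If $\alpha\ge2$, let $C=C_0C'$. If $\alpha=1$, let $C>1$ exceed the implied constants of Lemma~\ref{lem:base}. Start with $\Theta_0=0$, $z_0=e_1$, $\cG_0=\{e_1\}$ and $t_0=0$. Suppose that $\Theta_{j-1}$ is rational and $C$-guarded by $\cG_{j-1}$, and that $z_{j-1}\in\cG_{j-1}$ is a relation of $\Theta_{j-1}$. In the exact version let $\psi_j=\phi$. In the odd version choose a homomorphism $\psi_j:\Z^r\to\Z$ with
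\begin{equation}\label{eq:psi}
\psi_j(z_{j-1})=1,\qquad\psi_j\equiv\phi\pmod2.
\end{equation}
One choice is $\phi+(1-\phi(z_{j-1}))\psi$, where $\psi$ is any homomorphism with $\psi(z_{j-1})=1$.

If $\alpha\ge2$, apply Proposition~\ref{prop:return} to $(\Theta_{j-1},z_{j-1},\psi_j)$ and $\Xi_j$, at a large time $t_j\ge t_{j-1}+1$, and put $\cN_j=\gamma^{t_j}\cG_j'$. If $\alpha=1$, apply Lemma~\ref{lem:base} instead and put $\cN_j=\{z^{t_j}\}$. Let $\Theta_j=\Theta^{t_j}$. In both cases $\cN_j$ consists of marked vectors, and for all $s\ge0$,
\begin{equation}\label{eq:stage}
\norm{z_{j-1}}_{\Theta_j,t_j}<C,\qquad\min_{z\in\cN_j}\norm z_{\Theta_j,t_j+s}<C,\qquad f_{\Theta_j}(t_j+s)\ge C^{-1}\varphi_j(s).
\end{equation}
Letting $s\to\infty$, we see that $\cN_j$ contains a relation $z_j$ of $\Theta_j$.

We check that $\cG_j=\cG_{j-1}\cup\cN_j$ $C$-guards $\Theta_j$ if $t_j$ is large enough. Before choosing $t_j$, fix $t^*\ge0$ with $\norm{z_{j-1}}_{\Theta_{j-1},t^*}<C$. When $\Theta_j$ is close to $\Theta_{j-1}$, this inequality persists, and $\cG_{j-1}$ still works on the compact interval $[0,t^*]$. On $[t^*,t_j]$ the vector $z_{j-1}$ works, because $\norm{z_{j-1}}_{\Theta_j,t}$ is convex in $t$. On $[t_j,\infty)$ the set $\cN_j$ works. We also take $t_j$ so large that
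$$\norm{\Theta_j-\Theta_{j-1}}\le\eps2^{-j}e^{-dt_{j-1}}.$$

\emph{The limit.} We now have $\norm{\Theta_j}\le\eps$ and $\Theta_j\to\Theta$, with $e^{dt_j}\norm{\Theta-\Theta_j}\to0$. Since
$$g_tu(\Theta)=u\big(e^{dt}(\Theta-\Theta_j)\big)\,g_tu(\Theta_j),$$
the last inequality in \eqref{eq:stage} gives $\liminf_jf_\Theta(t_j+s)\ge C^{-1}\varphi(s)$ for every $s\ge0$. By \eqref{eq:monotone}, any limit point of $S_{t_j}f_\Theta$ is non-zero and has $\kappa\ge k-1$. Hence $\kappa(f_\Theta)\ge k$.
\end{proof}

The freedom in \eqref{eq:psi} allows us to control one more linear form. We equip linear forms with the norm dual to $\norm\cdot$.

\begin{lem}\label{lem:form}
In the odd version with $\alpha\ge2$, let $\chi_0$ be the second coordinate on $\R^r$. The construction can be carried out so that some real linear form $\chi$ with $\norm{\chi-\chi_0}\le1/2$ satisfies $|\chi|\le1$ on $\bigcup_j\cG_j$.
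\end{lem}
\begin{proof}
We construct forms $\chi_j$ with
$$\chi_j(z_j)=0,\qquad|\chi_j|<1\text{ on }\cG_j,\qquad\norm{\chi_j-\chi_{j-1}}<2^{-j-1},$$
and let $\chi$ be their limit. The first two conditions hold for $j=0$. At stage $j$, put $M=\max_{z\in\cG_j'}\norm z_{\Xi_j,0}$. The solutions of \eqref{eq:psi} form a translate of a lattice of full rank in the space of forms vanishing at $z_{j-1}$, and this space contains $\chi_{j-1}$. So there are solutions within a bounded distance of $R\chi_{j-1}$ as $R\to\infty$. Fix $R>M+C_0^2M^2$ and a solution $\psi_j$ such that
\begin{equation}\label{eq:approx}
|\psi_j/R|<1\text{ on }\cG_{j-1},\qquad\norm{\psi_j/R-\chi_{j-1}}<2^{-j-1}.
\end{equation}

Run stage $j$ with this $\psi_j$. By Proposition~\ref{prop:return}(ii), each $z=(a,b)\in\cN_j$ has $|\psi_j(z)|\le M$ and $\norm a\le C_0Me^{nt_j}$. As $z_j$ is a relation, part (iii) shows that one of its first $\alpha$ coordinates has absolute value at least $C_0^{-1}e^{nt_j}$. Let $\phi_j$ be that coordinate function, and put
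$$\chi_j=\frac1R\Big(\psi_j-\frac{\psi_j(z_j)}{\phi_j(z_j)}\,\phi_j\Big).$$
Then $\chi_j(z_j)=0$, and $|\chi_j|\le(M+C_0^2M^2)/R<1$ on $\cN_j$. Moreover $\chi_j\to\psi_j/R$ as $t_j\to\infty$. So for large $t_j$ the remaining conditions follow from \eqref{eq:approx}.
\end{proof}

\subsection{The counterexamples}
Let $\Theta$ be given by Proposition~\ref{prop:construct} with $\eps=1$. For fixed $t\ge0$, only finitely many $z\in\Z^r$ satisfy $\norm z_{\Theta_j,t}<C$ for some $j$. Therefore
\begin{equation}\label{eq:limit}
\text{for every $t\ge0$ there is }z=(a,b)\in\textstyle\bigcup_j\cG_j\text{ with }\norm z_{\Theta,t}\le C.
\end{equation}
By Lemma~\ref{lem:extend} and \eqref{eq:kappa}, we can append zero rows and then columns to $\Theta$ to obtain an $n\times m$ matrix $-A^T$ with $\kappa(A)\ge\kappa(f_\Theta)$. The vector $a$ in \eqref{eq:limit}, padded with zeros, satisfies $\norm a\le Ce^{nt}$ and $\idist{A^Ta}\le Ce^{-mt}$, as required in Lemma~\ref{lem:transfer}.

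\begin{proof}[Proof of Theorem~\ref{thm:main}(b) for $k\le c<m_0$]
Use the exact version with $\alpha=k+1$, so that $\kappa(A)\ge k$. In \eqref{eq:limit} we have $a_1=1$, so Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:final}
\Bad_A\supset\{\eta\in\T^m:\ \eta_1\ne0,\ \eta_i=0\text{ for }2\le i\le k+1\}.
\end{equation}
Thus $\Bad_A$ has full measure on a subtorus of codimension $k$, and Theorem~\ref{thm:main}(a) forces $\kappa(A)=k$. It also has full measure on the subtorus $\{\eta:\eta_i=0\text{ for }2\le i\le c+1\}$, which has codimension $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}(b)]
For $k\le c$ use \eqref{eq:final}. It remains to treat $m<n$ and $k=c+1$. Use the odd version with $\alpha=c+1$, so that $\kappa(A)\ge c+1$, and let $\chi$ be given by Lemma~\ref{lem:form}. Define $v\in\R^\alpha$ by $v\cdot a=\chi(a,-\Theta a)$. Since $\norm\Theta\le1$, we have $v_2\ge1/2$, so $v\ne0$. For $(a,b)$ as in \eqref{eq:limit}, the integer $a_1$ is odd and
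$$|v\cdot a|\le|\chi(a,b)|+\norm\chi\,\norm{b+\Theta a}\le1+2C.$$
Hence $\idist{a\cdot\eta}\ge1/4$ for every
$$\eta=\big(\tfrac12e_1+sv,\ \eta'\big),\qquad|s|<\frac1{4(1+2C)},\quad\eta'\in\R^{m-\alpha}.$$
By Lemma~\ref{lem:transfer} all these points lie in $\Bad_A$. They form an open subset of an affine subspace of codimension $\alpha-1=c$. Finally, Theorem~\ref{thm:manifolds}(a) forces $\kappa(A)=c+1$.
\end{proof}

\end{document}
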